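\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Equivariant resolution for maps to stacks]
{Equivariant resolution of indeterminacy for maps to stacks with good moduli spaces}
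\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an equivariant rational map to an Artin stack with a complete good
moduli space becomes regular after blowups with smooth invariant centers and one
root construction. This holds in every dimension and for every algebraic group.
For finite groups we determine exactly when the roots can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ is algebraically closed of characteristic zero, and $G$ is an
algebraic group over $k$, not necessarily connected or affine. A variety is a
reduced separated scheme of finite type. A $G$-stack is an algebraic stack of
finite type with a $G$-action; equivariant morphisms amount to morphisms of the
quotient stacks over $BG$. A morphism $q\colon\cY\to M$ to an algebraic space is a
\emph{good moduli space} \cite{A} if $q_*$ is exact on quasi-coherent sheaves and
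$q_*\cO_\cY=\cO_M$. Stacks with a complete good moduli space include complete
varieties, proper Deligne--Mumford stacks, classifying stacks of reductive groups,
projective GIT quotient stacks, and the stacks of semistable sheaves on a
projective scheme.

Reichstein and Youssin \cite[Theorem~1]{RY} made Hironaka's elimination of
indeterminacy \cite{Hi} equivariant: a rational map from a $G$-variety to a
complete $G$-variety becomes regular after blowups with smooth invariant centers.
Rydh \cite[Theorem~3.3]{Ry} later gave a functorial resolution, which also applies
to proper Deligne--Mumford targets; see \cite{J} for tame targets. With such
targets one must also extract roots of divisors, as the map
$\mathbb G_m\to B\mu_2$ given by the double cover shows. Less is known when the
stabilizers of the target have positive dimension. Bejleri, Inchiostro and Satriano
\cite{BIS} proved that roots suffice when the source has dimension one, and they
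report that Bejleri and Jeon have treated torsors under reductive groups in all
dimensions. Di Lorenzo and Inchiostro \cite{DI} studied degenerations of maps from
curves. These last results involve no group action. We prove the general statement.

Let $D_1,\dots,D_l$ be smooth invariant divisors with simple normal crossings on a
smooth $G$-variety $X$. We write $X^{(r)}$ for the root stack of order $r$ along
them. Locally it is $[\Spec\cO_X[u_1^{1/r},\dots,u_l^{1/r}]/\mu_r^l]$, where $u_i$
is an equation of $D_i$. It is a smooth $G$-stack with coarse space $X$, and it
coincides with $X$ away from the $D_i$.

\begin{thm}\label{main}
Let $\cY$ be a $G$-stack with affine diagonal and a complete good moduli space
$q\colon\cY\to M$. Let $U$ be a smooth dense invariant open subset of a $G$-variety
$X$, and let $f\colon U\to\cY$ be an equivariant morphism. Then there is a sequence
of blowups
\begin{equation}\label{tower}
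\pi\colon X_m\lra X_{m-1}\lra\dots\lra X_0=X
\end{equation}
with smooth $G$-invariant centers disjoint from $U$, such that
\begin{enumerate}
\item $X_m$ is smooth, and $X_m\setminus U$ is a union of smooth invariant divisors
with simple normal crossings;
\item for some $r\ge1$, $f$ extends to an equivariant morphism $X_m^{(r)}\to\cY$.
\end{enumerate}
\end{thm}

If $\cY$ is a variety, the extension factors through $X_m$, and we recover the
theorem of \cite{RY}. In general the extension is not unique and cannot be chosen
canonically (Remark~\ref{rem.canon}), so its equivariance cannot be deduced from
functoriality, as it is in \cite{Ry}. Our main step is to replace $\cY$ by a stack
over it in which $U$ is dense and open (Proposition~\ref{hull}). The reduction of
stabilizers of Edidin and Rydh \cite{ER}, which is also used in \cite{BIS}, then
leads directly to a Deligne--Mumford stack.

One would like to have Hironaka's conclusion itself, without roots, whenever this
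is possible. Call a sequence \eqref{tower} \emph{admissible} if its centers are
smooth, invariant and disjoint from $U$, and (1) holds. After such a sequence we
may suppose that $X$ is smooth and $qf$ is regular on $X$. For finite groups the
question is then decided by finitely many conditions in codimension one.

\begin{thm}\label{noroots}
In the situation of Theorem~\ref{main}, suppose that $G$ is finite, $X$ is smooth,
and $qf$ extends to a morphism $X\to M$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is an admissible sequence \eqref{tower} such that $f$ extends to
an equivariant morphism $X_m\to\cY$.
\item[(b)] For every subgroup $N\subset G$ and every component $F$ of the fixed
locus $X^N$ that meets $U$, the map $f|_{F\cap U}$ extends, equivariantly for the
stabilizer of $F$, to an open subset of $F$ whose complement has codimension at
least two.
\end{enumerate}
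\end{thm}

If we allow ourselves to shrink $U$, only the components of $X$ remain in (b).
Thus equivariant blowups resolve $f$ if and only if $f$ extends equivariantly in
codimension one. This statement is false for every linear group whose identity
component is not solvable (Remark~\ref{rem.false}). We do not obtain a criterion
for omitting the roots when $\dim G>0$.

Theorem~\ref{noroots} extends Langton's semistable reduction theorem to bases of
any dimension, with no covering of the base.

\begin{cor}\label{langton}
A flat family of Gieseker semistable sheaves on a polarized projective scheme,
parametrized by a smooth variety $U$, extends to a flat family of semistable
sheaves over some smooth completion of $U$.
\end{cor}

\section{Models and sections}\label{sec.models}

A \emph{model} of $X$ is a proper equivariant morphism of varieties $X'\to X$ which
is an isomorphism over $U$, and such that $U$ is dense in $X'$. The next lemma
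collects known results.

\begin{lem}\label{dominate}
Let $X'\to X$ be a proper equivariant morphism of algebraic spaces which is an
isomorphism over $U$. Then there is an admissible sequence \eqref{tower} such that
$\pi$ factors through $X'$.
\end{lem}

\begin{proof}
By canonical resolution \cite{BM1,BM2} we may assume that $X$ is smooth. Apply
Rydh's flattening theorem \cite[Theorems~B and~1.1]{Ry} to $[X'/G]\to[X/G]$. It
gives blowups with smooth invariant centers outside $U$ after which the strict
transform of $X'$ is flat. Being also proper and birational, it is isomorphic to
the base. Canonical principalization now makes the complement of $U$ a simple
normal crossing divisor. Blowing up its strata in order of increasing dimension
makes it a union of smooth invariant divisors.
\end{proof}

Put $S=[X/G]$ and $\cU=[U/G]$. We call a morphism of finite type
$p\colon\cZ\to S$ \emph{good} if the stack $\cZ_X=\cZ\times_SX$ has affine diagonal
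and $\cZ_X\to X$ is a good moduli space. This property is preserved by base change
along equivariant morphisms of varieties \cite[Proposition~4.7]{A}.

In the situation of Theorem~\ref{main}, the action of $G$ descends to $M$ by the
universal property of good moduli spaces. If $qf$ extends to $X$, then
\begin{equation}\label{Z}
\cZ=[X/G]\times_{[M/G]}[\cY/G]\lra S
\end{equation}
is good, and $f$ defines a section $s\colon\cU\to\cZ$. An extension of $s$ gives an
equivariant extension of $f$.

From now on we work with an arbitrary good morphism $p\colon\cZ\to S$ and a section
$s$ over $\cU$. Suppose that a subgroup $H\subset G$ acts on a scheme $T$ and that
$T\to X$ is equivariant. An \emph{$H$-section} over $T$ is a lift of $[T/H]\to S$
to $\cZ$; for $H=1$ we say \emph{section}. Let $T_U$ be the preimage of $U$. An
\emph{$H$-extension} over $T$ is an $H$-section together with an isomorphism to the
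pullback of $s$ over $T_U$. The scheme of isomorphisms between two sections is
affine over $T$. Hence, if $T$ is reduced and $T_U$ is dense, extensions have no
nontrivial automorphisms, and locally isomorphic extensions glue.

By \cite[Theorem~4.12]{AHR}, $X$ is covered by affine \'etale schemes $V\to X$ such
that
\begin{equation}\label{chart}
\cZ_X\times_XV\simeq[\Spec A/\Gamma],\qquad V=\Spec A^\Gamma,
\end{equation}
where $\Gamma$ is the stabilizer of a closed point of $\cZ_X$ and is reductive. We
call these schemes \emph{charts}.

\section{The hull of a section}

Over $\cU$ the fibers of $p$ may have many points and large stabilizers. We now
remove everything there except the section, while keeping the morphism good.

\begin{prop}\label{hull}
Suppose that $X$ is smooth and $X\setminus U$ is a divisor. Then there is an affine
morphism of finite type $\cZ'\to\cZ$ with the following properties.
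\begin{enumerate}
\item $\cZ'\to S$ is good.
\item $\cZ'\to S$ is an isomorphism over $\cU$, and the resulting morphism
$\cU\to\cZ$ is $s$.
\item $\cZ'$ is reduced and $\cU$ is dense in $\cZ'$.
\end{enumerate}
\end{prop}

\begin{proof}
The morphism $s\colon\cU\to\cZ$ is affine and of finite type. Indeed,
$\cU\to p^{-1}(\cU)$ is a base change of the diagonal of $p$, and $p^{-1}(\cU)$ is
the complement of the preimage of a Cartier divisor. Thus
$\cU=\Spec_\cZ s_*\cO_\cU$.

Let $\Delta_1,\dots,\Delta_n$ be the irreducible components of $X\setminus U$. A
good moduli space morphism satisfies the existence part of the valuative criterion
after an extension of the discrete valuation ring \cite[Theorem~A.8]{AHH}. So for
each $i$ there are a discrete valuation ring $R_i$ dominating $\cO_{X,\Delta_i}$,
with fraction field $K_i$, and a section over $\Spec R_i$ which agrees with $s$
over $\Spec K_i$. No compatibility with $G$ is required of these choices.

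Put $T=\coprod\Spec R_i$, so that $T_U=\coprod\Spec K_i$. We have morphisms
$t\colon T\to\cZ$ and $t^\circ=t|_{T_U}$, and $t^\circ$ factors through $s$. Define
\[
\cA\subset s_*\cO_\cU
\]
to be the preimage of the subalgebra $t_*\cO_T\subset t^\circ_*\cO_{T_U}$ under
$s_*\cO_\cU\to t^\circ_*\cO_{T_U}$. This is a quasi-coherent $\cO_\cZ$-algebra.
Since $t^{-1}p^{-1}(\cU)=T_U$, it equals $s_*\cO_\cU$ over $p^{-1}(\cU)$.

We claim that $p_*\cA=\cO_S$. This can be checked after the smooth base change
$X\to S$. As $p_*$ is left exact, a section of $p_*\cA$ over an open set
$V\subset X$ is a function $a$ on $V\cap U$ whose pullback to $T_U\times_SV$
extends to $T\times_SV$. Restricting along $T\times_XV\to T\times_SV$, we see that
$a\in R_i$ whenever $\Delta_i$ meets $V$. The intersection of $R_i$ with the
fraction field of $\cO_{X,\Delta_i}$ is $\cO_{X,\Delta_i}$. Thus $a$ is regular in
codimension one on $V$, and hence regular. This proves the claim.

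The sheaf $\cA$ is the filtered union of its coherent subsheaves
\cite[Proposition~15.4]{LM}, and $s_*\cO_\cU$ is a finitely generated algebra over
$p^{-1}(\cU)$. So there is a subalgebra $\cA'\subset\cA$ of finite type which equals
$s_*\cO_\cU$ over $p^{-1}(\cU)$. Put $\cZ'=\Spec_\cZ\cA'$. Property (2) is clear,
and (3) holds because $\cA'\subset s_*\cO_\cU$. Finally,
$\cO_S\subset p_*\cA'\subset p_*\cA=\cO_S$, and pushforward along $\cZ'\to\cZ$ is
exact. This gives (1).
\end{proof}

\section{Equivariant reduction of stabilizers}

We recall two results of Edidin and Rydh. Let $p\colon\cZ\to S$ be good and let
$\cI\subset\cO_\cZ$ be a coherent ideal. The \emph{saturated blowup} of $\cI$ is
the largest open substack of the blowup on which the natural rational map to
\[
S'=\Proj_S\textstyle\bigoplus_np_*(\cI^n)
\]
is defined by the sections of the sheaves $p_*(\cI^n)$, $n>0$. Its formation
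commutes with flat base change on $S$. The first result is that the saturated
blowup is good over $S'$ \cite[Proposition~3.4]{ER}. Here $S'=[X'/G]$ with $X'$
projective over $X$, and nothing changes over an open subset of $S$ on whose
preimage $\cI$ is trivial.

The second result is part of \cite[Theorem~2.11]{ER}. Suppose that a smooth stack
has affine diagonal and a good moduli space, and that its good moduli space
morphism is an isomorphism over an open set with dense preimage. If some stabilizer
is infinite, consider the reduced closed substack where the stabilizers have
maximal dimension. The saturated blowup of this substack is smooth, and the maximal
dimension of its stabilizers is smaller.

\begin{prop}\label{finite}
Suppose that $X$ is smooth and $X\setminus U$ is a divisor. Then there are a model
$X'\to X$, a good morphism $\cT\to[X'/G]$ which is an isomorphism over $\cU$, and
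an $S$-morphism $\cT\to\cZ$ extending $s$, such that $\cT_{X'}$ has finite
stabilizers.
\end{prop}

\begin{proof}
Start with the stack $\cZ'$ of Proposition~\ref{hull}. A saturated blowup whose
center misses $\cU$ preserves properties (1)--(3) of that proposition, with $X$
replaced by a model.

Resolution of singularities is functorial for smooth morphisms \cite{BM2}, so it
applies to $\cZ'$. It gives a sequence of blowups with centers disjoint from the
smooth open substack $\cU$. Perform the saturated blowups instead, at each stage
restricting the next center to the open substack obtained so far. The result is
open in the resolution. We may therefore assume that $\cZ'$ is smooth.

Let $\mathcal C\subset\cZ'$ be the reduced closed substack where the stabilizers
relative to $S$ have maximal dimension, and suppose that this dimension is
positive. Then $\mathcal C$ misses $\cU$. Since $X\to S$ is smooth, $\mathcal C$
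pulls back to the reduced locus of maximal stabilizer dimension in $\cZ'_X$. Hence
the saturated blowup of $\mathcal C$ is smooth, and its relative stabilizers have
smaller maximal dimension. After finitely many such steps they are finite.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Apply Lemma~\ref{dominate} to the closure of the graph of $qf$ in $X\times M$. We
may thus assume that $X$ is smooth, $X\setminus U$ is a divisor, and $qf$ extends
to $X$. Form $\cZ$ as in \eqref{Z}. Take $X'$ and $\cT$ from
Proposition~\ref{finite}, and an admissible sequence \eqref{tower} which factors
through $X'$. Replace $\cT$ by its base change to $[X_m/G]$. It is enough to extend
the section of $\cT$ over $\cU$ to $[X_m^{(r)}/G]$ for some $r$. This is a standard
use of Abhyankar's lemma (compare \cite{Ry,J}), which we include to account for the
action of $G$.

Cover $X_m$ by finitely many charts \eqref{chart} for $\cT$ on which the boundary
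divisors have equations $u_i$. The groups $\Gamma$ are now finite, so each
$\Spec A$ is finite over its chart $V$. Let $r$ be divisible by the orders of all
these groups, and put $\widetilde V=\Spec\cO(V)[u_i^{1/r}]$.

The section over $V_U$ consists of a $\Gamma$-torsor with an equivariant morphism
to $\Spec A$. By Abhyankar's lemma \cite[XIII.5.2]{SGA}, the pullback of this
torsor to $\widetilde V_U$ extends to a torsor $P\to\widetilde V$. The morphism to
$\Spec A$ extends to $P$, because $P$ is normal and $A$ is integral over $\cO(V)$.
Thus the section extends over each $\widetilde V$.

The schemes $\widetilde V$ form a smooth cover of $[X_m^{(r)}/G]$. Their fiber
products over this stack are smooth over $k$, and the preimage of $\cU$ is dense in
each of them. The diagonal of $\cT\to[X_m/G]$ is finite, as one sees on the charts.
So on these fiber products an isomorphism of sections over the preimage of $\cU$
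extends uniquely. The descent datum over $\cU$ therefore extends, and the local
sections descend to $[X_m^{(r)}/G]$. Composing with $\cT\to\cZ\to[\cY/G]$ gives the
required morphism. \qed

\begin{remark}
Completeness of $M$ was used only in the first sentence of the proof. It suffices
that $M$ be separated and that the closure of the graph of $qf$ be proper over $X$.
For separated $M$ this condition is also necessary, since that closure is the image
of $X_m^{(r)}$.
\end{remark}

\begin{remark}\label{rem.canon}
Let $f\colon\mathbb A^1\setminus\{0\}\to B\mathbb G_m$ be the trivial line bundle.
Its extensions to the root stacks of $\mathbb A^1$ are the bundles $\cO(a\cdot0)$
with $a\in\mathbb Q$. Multiplication by the coordinate is an automorphism of $f$
which shifts $a$ by one. So no choice of extension is compatible with all
isomorphisms.
\end{remark}

\section{Extension over valuation rings}

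In this section and the next, $G$ is finite and $H$ is a subgroup of $G$.

Embedding $\Gamma$ in $\GL_n$, we can rewrite the stack \eqref{chart} as
$[W/\GL_n]$ with $W$ affine. A section over a $V$-scheme $T$ is then a vector
bundle $E$ of rank $n$ on $T$, together with a section of the associated affine
$T$-scheme $E(W)$.

\begin{lem}\label{glue}
\begin{enumerate}
\item Let $T$ be an $X$-scheme with a compatible $H$-action. Let
$j\colon T^\circ\to T$ be a quasi-compact $H$-stable open immersion with
$j_*\cO_{T^\circ}=\cO_T$. An $H$-section over $T^\circ$ extends to $T$ provided
that, \'etale locally on $T$ and in some chart, its vector bundle extends.
\item Let $R=R_1\times_{R_3}R_2$ be an $H$-equivariant fiber product of rings, with
$R_1\to R_3$ surjective, and let $\Spec R\to X$ be equivariant. Then $H$-sections
over $R_1$ and $R_2$ that are identified over $R_3$ come from an $H$-section over
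$R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After any \'etale base change, a section over $T^\circ$ of an affine $T$-scheme
extends uniquely to $T$. Applied to $E(W)$, this gives local extensions. Applied to
schemes of isomorphisms, it shows that they glue and that the equivariant structure
extends.

(2) The hypotheses on the rings are preserved by \'etale base change on $R$. In a
chart, vector bundles over $R$ are equivalent to patching data by Milnor's theorem
\cite[\S2]{Mi}, and the same holds for sections of affine $R$-schemes. By \'etale
descent, the groupoid of sections over $R$ is equivalent to the groupoid of
patching data. This equivalence is compatible with $H$.
\end{proof}

The last step of the next proof is the purity argument of Colliot-Th\'el\`ene and
Sansuc for surfaces \cite[Theorem~6.13]{CS}, in its form for curves over valuation
rings; see Guo and Liu \cite{GL}.

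\begin{prop}\label{valuation}
Suppose that $X$ is smooth and irreducible and that $X\setminus U$ has codimension
at least two. Let $H$ act on a valuation ring $O\supset k$ by $k$-automorphisms,
and suppose that every element acting trivially on $O$ acts trivially on $X$. Let
$K$ be the fraction field of $O$, and let $x\colon\Spec O\to X$ be an equivariant
morphism with $x(\Spec K)\subset U$. Then the pullback of $s$ to $\Spec K$ extends
to an $H$-section over $\Spec O$.
\end{prop}

\begin{proof}
Let $\fm$ be the maximal ideal of $O$, and let $z=x(\fm)$. We use induction on
$c=\dim\cO_{X,z}$. If $z\in U$ we pull back $s$. So assume that $z\notin U$; then
$c\ge2$. The idea is to place $x$ on a curve over $O$ along which the induction
hypothesis applies.

\smallskip
\emph{Step 1: coordinates.} Choose an $H$-stable affine neighborhood $\Spec A$ of
$z$ in which the closure $Z=V(\fp)$ of $z$ is smooth. Let $H$ act diagonally on
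$A\otimes_kO$. Let $e\colon A\otimes O\to O$ be evaluation at $x$, and put
$\fn=e^{-1}(\fm)$. Call $y\in A\otimes O$ \emph{semi-invariant} if
$h(y)\in O^\times y$ for all $h\in H$.

If $L\subset A$ is a finite-dimensional $H$-stable subspace, then $L\otimes O$ has
a basis of semi-invariants. Indeed, $H$ acts on $L\otimes K$ through a group that
acts faithfully on $K$. By Galois descent, $L\otimes K$ has an invariant basis, and
hence a stable full flag. Its intersection with $L\otimes O$ is a stable flag with
free quotients of rank one, and this flag splits equivariantly by averaging.

Apply this to a subspace generating the ideal $\fp$ and to a subspace generating
the algebra $A$. As $Z$ is smooth of codimension $c$, we find semi-invariants
$y_1,\dots,y_d$ which are \'etale coordinates over $O$ at $\fn$, and such that
$y_1,\dots,y_c$ lie in $\fp\otimes O$ and generate it at $\fn$. Put $a_i=e(y_i)$.
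Then $a_1,\dots,a_c\in\fm$. They are not all zero, because $x(\Spec K)\notin Z$.
After renumbering, $a_2\ne0$.

\smallskip
\emph{Step 2: the curve.} The elements $t_i=y_i-a_i$ are semi-invariant, so $H$
acts on
\[
B=(A\otimes O)_\fn/(t_2,\dots,t_d).
\]
This local ring is essentially \'etale over $O[t_1]$, so it is a normal domain. We
have $B/(t_1)=O$. The morphism $\Spec B\to X$ is equivariant and restricts to $x$
on $\{t_1=0\}$. In particular it sends the generic point into $U$.

The ring $B/\fm B$ is a discrete valuation ring with uniformizer $t_1$, so
$P=\fm B$ is prime. The ring $B_P$ is essentially \'etale over the Gauss valuation
ring of $K(t_1)$. Hence it is a valuation ring with the same value group as $O$
\cite[Tag~0ASJ]{St}. The ring $B_K=B\otimes_OK$ is a Dedekind domain.

Every point of $\Spec B$ maps to a generization of $z$. The point $P$ does not map
to $z$, since $y_1\equiv t_1\not\equiv0\pmod P$. No point of $\Spec B_K$ maps to
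$z$, since $y_2=a_2$ is a unit in $B_K$.

\smallskip
\emph{Step 3: a section outside codimension two.} By induction, the pullback of $s$
to the fraction field of $B$ extends to an $H$-section over $B_P$. Only finitely
many closed points $\fq$ of $\Spec B_K$ map outside $U$. For one $\fq$ in each
$H$-orbit, apply the induction hypothesis to $(B_K)_\fq$ and the stabilizer of
$\fq$, and translate the result to the other points of the orbit. In all these
cases the hypothesis on trivial actions holds, because the rings contain $O$.
Spreading out and gluing with $s$, we obtain an $H$-extension over $B_K$.

The fraction field of $B$ is $B_P\otimes_OK$. Since $\cZ$ is of finite presentation
and $H$ is finite, there are invariant elements $0\ne b\in O$ and
$g\in B\setminus P$ such that our two $H$-sections are defined over $B[1/b]$ and
$B[1/g]$, and their identification is defined over $B[1/bg]$. They glue to an
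$H$-section over
\[
T^\circ=\Spec B\setminus V(b,g).
\]

\smallskip
\emph{Step 4: purity.} As $g$ is a nonzerodivisor on $B/\fm B$, the ring $B/gB$ is
flat over $O$ \cite[11.3.7]{EGA}. So $b$ is a nonzerodivisor modulo $g$, and
$j_*\cO_{T^\circ}=\cO_{\Spec B}$.

Let $B'$ be an \'etale $B$-algebra. It is coherent, being essentially of finite
presentation over a valuation ring \cite[Theorem~7.3.3]{Gl}. Its weak dimension is
at most that of $O[t_1]$ \cite[Tag~092E]{St}, which is at most two. A vector bundle
on the preimage of $T^\circ$ in $\Spec B'$ extends to a finitely presented module.
The double dual of this module is the kernel of a map of finite free modules. It is
therefore finitely presented and flat, so it is a vector bundle extending the given
one.

By Lemma~\ref{glue}(1), our $H$-section extends to $\Spec B$. Its restriction to
$\{t_1=0\}$ is the required $H$-section over $O$.
\end{proof}

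\section{Patching extensions}

We now pass from valuation rings to models, following Zariski's method of patching
local solutions. Since $G$ is finite, any proper modification of $X$ that is an
isomorphism over $U$ is dominated by a model: take the closure of $U$ in the fiber
product of its translates.

Two extensions over the same variety need not be isomorphic. The first lemma shows
that after blowing up we can combine them.

\begin{lem}\label{mix}
Let $V\to X$ be an \'etale morphism of $G$-varieties, and let
$Z\subset X\setminus U$ be closed and invariant. Suppose given a $G$-extension
$\psi$ over $V$ and a $G$-extension $\varphi$ over the part of $V$ not lying over
$Z$. Then there are a model $X'\to X$ and a $G$-extension over $V'=V\times_XX'$
which agrees with $\varphi$ away from the preimage of $Z$.
\end{lem}

\begin{proof}
We may assume that $X$ is smooth and that $X\setminus U$ and $Z$ are supports of
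Cartier divisors. Cover $V$ by finitely many affine \'etale schemes $V_\alpha$,
each of which maps to a chart and carries an equation $u$ for $X\setminus U$. Then
$\psi$ gives a vector bundle $E$ on $V_\alpha$, and $\varphi$ gives a vector bundle
$E'$ on the part of $V_\alpha$ away from $Z$. They are identified over $U$. Choose
$N$ with $u^NE'\subset E$, and extend $u^NE'$ to a coherent subsheaf $Q\subset E$
on $V_\alpha$. The Fitting ideals of $E/Q$ are trivial over $U$.

Any coherent ideal $J$ on $V_\alpha$ which is trivial over $U$ becomes invertible on
$V_\alpha\times_XX'$ for some model $X'$. Indeed, by \cite[Theorem~5.2.2]{RG} we
can choose $X'$ so that the strict transform of $\operatorname{Bl}_JV_\alpha\to X$
is flat over $X'$. This strict transform is then flat, proper and birational over
$V_\alpha\times_XX'$, hence isomorphic to it.

By Lemma~\ref{dominate}, there is therefore an admissible sequence $X'\to X$ which
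makes all our Fitting ideals invertible. The preimage $Z'$ of $Z$ is a union of
components of $X'\setminus U$. Let $Z''$ be the union of the other components. We
use the same letters for their preimages in $V'$. Glue $\varphi$ on
$V'\setminus Z'$ to $\psi$ on $V'\setminus Z''$ along $V_U$. This gives a
$G$-extension over the complement of $Z'\cap Z''$, a set of codimension at least
two. By Lemma~\ref{glue}(1), it remains to extend its vector bundle locally.

Work in a local ring of $V_\alpha\times_XX'$, with the matrix whose columns
generate the image of $Q$ in $E$. For each $i\le n$, its $i\times i$ minors
generate an invertible ideal. Such a matrix can be diagonalized: one entry divides
all the others, and after clearing its row and column the remaining block has the
same property. So $E$ has a basis $e_1,\dots,e_n$ such that the image of $Q$ is
generated by elements $m_ie_i$. The $m_i$ are invertible over $U$. Up to units we
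can thus write
\[
u^{-N}m_i=m_i'\,m_i'',
\]
where $m_i'$ and $m_i''$ are Laurent monomials in the equations of the components
of $Z'$ and of $Z''$, respectively. The free module with basis $m_i''e_i$ equals
$E'$ away from $Z'$ and equals $E$ away from $Z''$. It is the required extension.
\end{proof}

\begin{prop}\label{patch}
Assume the following. Whenever a subgroup $H\subset G$ acts on a valuation ring
$O\supset k$ by $k$-automorphisms, and $\Spec O\to X$ is an equivariant morphism
sending the generic point into $U$, the pullback of $s$ to the generic point
extends to an $H$-section over $O$. Then there is a $G$-extension over some model
of $X$.
\end{prop}

\begin{proof}
We may assume that $X\setminus U$ is the support of a Cartier divisor. Let
$\mathfrak X$ be the inverse limit of the underlying spaces of all models of $X$.

\smallskip
\emph{Step 1: extension at a point of $\mathfrak X$.} Let $\xi\in\mathfrak X$ have
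stabilizer $H$, and let $R$ be the direct limit of the local rings of the models at
the images of $\xi$. We claim that there is an $H$-extension over $R$. This is
clear if $\xi$ lies over $U$. Otherwise let $u\in R$ be an equation for
$X\setminus U$; it is a nonunit and a nonzerodivisor.

We recall the structure of $R$ (see \cite[Chapter~0, \S8.7]{FK}). A finitely
generated ideal of $R$ containing a power of $u$ is principal, because it can be
blown up on a model. Put $\fp=\bigcap_nu^nR$. If $a\notin u^nR$, then the principal
ideal $(a,u^n)$ is generated by $a$, so $a$ divides $u^n$. Also $\fp=u\fp$. It
follows that $R[1/u]$ is local with maximal ideal $\fp$. Let $K$ be its residue
field. Any two elements of $R\setminus\fp$ generate a principal ideal, so
$O=R/\fp$ is a valuation ring of $K$, and
\[
R=R[1/u]\times_KO.
\]
Over $R[1/u]$ we have the pullback of $s$. Its restriction to $K$ extends to an
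$H$-section over $O$ by assumption. Lemma~\ref{glue}(2) proves the claim.

\smallskip
\emph{Step 2: local extensions on one model.} The extension of Step~1 spreads out
to an $H$-stable open neighborhood $V_\xi$ of the image $w$ of $\xi$ in some model.
Passing to a higher model, we may assume that the stabilizer of $w$ is $H$. The set
\[
C_\xi=\bigl(V_\xi\cap\overline{\{w\}}\bigr)\setminus
\bigcup_{g\notin H}g\,\overline{\{w\}}
\]
is locally closed and contains $w$. Each of its scheme-theoretic points has
stabilizer contained in $H$. The space $\mathfrak X$ is compact in the
constructible topology, so finitely many of the preimages of the sets $C_\xi$ cover
it. It also surjects onto every model. Replace $X$ by a model dominating the
finitely many models involved. Then every scheme-theoretic point $z\in X$, with
stabilizer $G_z$, has a $G_z$-stable open neighborhood carrying a $G_z$-extension.

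\smallskip
\emph{Step 3: noetherian induction.} Consider the closed invariant subsets
$Z\subset X\setminus U$ for which there are a model $X'$ and a $G$-extension
$\varphi$ over the complement of the preimage of $Z$ in $X'$. The set
$X\setminus U$ is one of them. Take a minimal one, with its reduced structure, and
suppose that it is not empty.

Let $z$ be a generic point of $Z$, and let $V_0$ be a neighborhood of $z$ as in
Step~2. Remove from $V_0$ the other irreducible components of $Z$. Then
$V=G\times_{G_z}V_0$ is \'etale over $X$ and carries a $G$-extension. Moreover,
$V\times_XZ$ maps isomorphically onto a nonempty invariant open subset
$Z^\circ\subset Z$.

Apply Lemma~\ref{mix} to $V\times_XX'\to X'$ and the preimage of $Z$. We obtain a
model $X''$ over $X'$ and a $G$-extension $\psi$ over $V''=V\times_XX''$ which
agrees with $\varphi$ away from $Z$. The scheme $V''\times_{X''}V''$ is the union
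of two open sets, the diagonal and the part away from $Z$. On each of them the two
pullbacks of $\psi$ agree. So $\psi$ and $\varphi$ glue, by \'etale descent, to a
$G$-extension over the complement of the preimage of $Z\setminus Z^\circ$ in $X''$.
This contradicts minimality. Hence $Z$ is empty.
\end{proof}

\section{Proof of Theorem~\ref{noroots}}

Assume (a). The closure of $F\cap U$ in $X_m$ is proper and birational over the
smooth variety $F$. So it is isomorphic to $F$ outside a subset of codimension at
least two, equivariantly for the stabilizer of $F$. Restricting the extension of
$f$ gives (b).

Now assume (b), and form $\cZ$ as in \eqref{Z}. We check the hypothesis of
Proposition~\ref{patch}. Let $H$ and $x\colon\Spec O\to X$ be as there, and let $N$
be the kernel of the action of $H$ on $O$. Then $x$ factors through a component $F$
of $X^N$. This component is smooth and $H$-stable, and it meets $U$. By (b),
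$f|_{F\cap U}$ extends $H$-equivariantly to an open set $F^\circ\subset F$ whose
complement has codimension at least two. Since $M$ is separated, this extension
lies over the given morphism $X\to M$, so it is an $H$-section over $F^\circ$. As
$N$ acts trivially on $F$, Proposition~\ref{valuation} applies to $F$, $F^\circ$
and $H$, and gives the required $H$-section over $O$.

By Proposition~\ref{patch}, $f$ extends equivariantly to a model of $X$. By
Lemma~\ref{dominate}, this model is dominated by an admissible sequence. \qed

\begin{proof}[Proof of Corollary~\ref{langton}]
We may assume that $U$ is connected. The stack $\cY$ of semistable sheaves with the
given Hilbert polynomial is of finite type, has affine diagonal, and has a
projective good moduli space $M$ \cite{HL,A}. By Nagata's compactification theorem
and Lemma~\ref{dominate}, $U$ has a smooth completion $X$ on which the map to $M$
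is regular. Langton's theorem \cite[Theorem~2.B.1]{HL} extends the family over the
local ring of each boundary divisor, without extending that ring. Spreading out, we
get an extension outside codimension two. Now apply Theorem~\ref{noroots} with
$G=1$.
\end{proof}

\begin{remark}\label{rem.false}
Finiteness of $G$ cannot be dropped from Theorem~\ref{noroots}. Let $G$ be $\SL_2$
or $\PGL_2$, acting on $X=\mathfrak{sl}_2$, and let $U=X\setminus\{0\}$. Let $E$ be
the quotient of $\cO_U\otimes\mathfrak{sl}_2$ by the tautological section. An
invariant volume form on $\mathfrak{sl}_2$ gives an invariant trivialization
$\omega$ of $\det E$. Thus we have an equivariant morphism $f\colon U\to B\SL_2$,
with trivial action on the target. Here $M$ is a point and $X\setminus U$ has
codimension three.

On the blowup of the origin, $E$ extends to the quotient $Q$ of
$\cO\otimes\mathfrak{sl}_2$ by the tautological line bundle, and $\omega$ has a
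simple pole along the exceptional divisor $\Delta$. The stabilizer of a general
point of $\Delta$ is the normalizer of a maximal torus, and it acts irreducibly on
the fiber of $Q$. By Nakayama's lemma, every equivariant extension of $E$ near the
generic point of $\Delta$ is therefore of the form $Q(a\Delta)$ with
$a\in\mathbb Z$. For this extension $\omega$ has order $2a-1\neq0$. So $f$ does not
extend equivariantly over the generic point of $\Delta$.

The rational map from this blowup to any proper birational $G$-variety over $X$ is
regular at that generic point. Hence no equivariant blowups resolve $f$, even if
their centers are allowed to meet $U$, and the roots in Theorem~\ref{main} are
needed. Replacing $X$ by $G'\times_GX$ gives the same conclusion for any group
$G'\supset G$. This covers all linear groups with nonsolvable identity component.
\end{remark}

\begin{thebibliography}{AHH}

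\bibitem[A]{A} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst.
Fourier \textbf{63} (2013), 2349--2402.

\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner, J. Heinloth, \emph{Existence of
moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023), 949--1038.

\bibitem[AHR]{AHR} J. Alper, J. Hall, D. Rydh, \emph{A Luna \'etale slice theorem
for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem[BIS]{BIS} D. Bejleri, G. Inchiostro, M. Satriano, \emph{Root stack
valuative criterion for good moduli spaces}, arXiv:2507.08642.

\bibitem[BM1]{BM1} E. Bierstone, P. D. Milman, \emph{Canonical desingularization in
characteristic zero by blowing up the maximum strata of a local invariant}, Invent.
Math. \textbf{128} (1997), 207--302.

\bibitem[BM2]{BM2} E. Bierstone, P. D. Milman, \emph{Functoriality in resolution of
singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 609--639.

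\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{Fibr\'es
quadratiques et composantes connexes r\'eelles}, Math. Ann. \textbf{244} (1979),
105--134.

\bibitem[DI]{DI} A. Di Lorenzo, G. Inchiostro, \emph{Degenerations of twisted maps
to algebraic stacks}, arXiv:2210.03806.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[ER]{ER} D. Edidin, D. Rydh, \emph{Canonical reduction of stabilizers for
Artin stacks with good moduli spaces}, Duke Math. J. \textbf{170} (2021), 827--880.

\bibitem[FK]{FK} K. Fujiwara, F. Kato, Foundations of rigid geometry I. European
Mathematical Society, 2018.

\bibitem[Gl]{Gl} S. Glaz, Commutative coherent rings. Lecture Notes in Math.
\textbf{1371}, Springer, 1989.

\bibitem[GL]{GL} N. Guo, F. Liu, \emph{Purity and quasi-split torsors over Pr\"ufer
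bases}, arXiv:2301.13206.

\bibitem[Hi]{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic
variety over a field of characteristic zero, I and II}, Ann. of Math. \textbf{79}
(1964), 109--326.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, The geometry of moduli spaces of sheaves.
Second edition, Cambridge University Press, 2010.

\bibitem[J]{J} M. J. Jeon, \emph{Resolution of indeterminacy of rational maps to
proper tame stacks}, arXiv:2506.14969.

\bibitem[LM]{LM} G. Laumon, L. Moret-Bailly, Champs alg\'ebriques. Springer, 2000.

\bibitem[Mi]{Mi} J. Milnor, Introduction to algebraic $K$-theory. Princeton
University Press, 1971.

\bibitem[RG]{RG} M. Raynaud, L. Gruson, \emph{Crit\`eres de platitude et de
projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[RY]{RY} Z. Reichstein, B. Youssin, \emph{Equivariant resolution of points
of indeterminacy}, arXiv:math/0006099.

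\bibitem[Ry]{Ry} D. Rydh, \emph{Functorial flatification of proper morphisms},
arXiv:2501.08394.

\bibitem[SGA]{SGA} A. Grothendieck, Rev\^etements \'etales et groupe fondamental
(SGA 1). Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[St]{St} The Stacks Project, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
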